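\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}

\newcommand\la{\lambda}
\newcommand\bbz{\mathbb{Z}}
\newcommand\bbn{\mathbb{N}}
\newcommand\cor{\operatorname{cor}}
\newcommand\wt{\operatorname{wt}}
\newcommand\ol{\overline}
\newcommand\sm{\setminus}

\title{A short proof of Fayers's inequality for core partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $s$ and $t$ be positive integers. Fayers proved that passing from a
partition to its $t$-core cannot increase its $s$-weight. We give a direct
proof of a few lines, by intersecting a beta-set with a translate of itself
and sliding the beads of the intersection. The proof has no case analysis,
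does not use quotients, and does not need $s$ and $t$ to be coprime. It also
gives a formula for the amount of weight lost, from which Fayers's
description of the case of equality can be read off.
\end{abstract}

\section{Introduction}

This note concerns two standard operations on an integer partition $\la$.
Stripping rim hooks of length $s$ from $\la$ for as long as possible leaves
the \emph{$s$-core} of $\la$, and the number of hooks stripped is the
\emph{$s$-weight}. Given a second positive integer $t$, one can ask how the
$s$-weight behaves when $\la$ is replaced by its $t$-core.

The first answer was given by Olsson \cite{ol}, who showed for coprime $s$ and
$t$ that a partition of $s$-weight $0$ has a $t$-core of $s$-weight $0$. Nath
\cite{nath} and Gramain and Nath \cite{gn} removed the coprimality hypothesis.
Fayers \cite[\S4.1]{f} then proved that the $s$-weight never increases,
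whatever its initial value. His proof, for coprime $s$ and $t$, is an induction
on the $t$-weight. Each step removes a carefully chosen family of rim
$t$-hooks, and the weights are compared by checking sixteen configurations; in
\cite[\S7.1]{f} he indicates how to reach the non-coprime case using quotients.
The inequality can also be deduced from an earlier theorem of Bessenrodt,
Gramain and Olsson \cite[Theorem~4.4]{bgo}, by which the hook lengths of the
$t$-core form a submultiset of those of $\la$. They prove this by matching the
hooks of $\la$, in several cases, with the hooks of its core and its quotient.

Here we give a proof which needs neither the induction nor the matching. It
rests on the observation that if beads are added to an abacus before sliding,
then the same number of beads are added to the result. Two earlier ideas lie
behind it. Wang \cite[\S3.2]{w} proves Olsson's theorem by using the fact that
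sliding preserves an inclusion between a beta-set and a translate. When there
is no such inclusion, we pass to the intersection of the two sets. This is the
device by which Crandall and Tartar \cite{ct} show that an order-preserving,
integral-preserving map is non-expansive in $L^1$. We do not assume any of
these results: the only thing we quote is the textbook description of
rim hook removal in terms of beta-sets.

Section~\ref{defsec} fixes notation and recalls the abacus. In
Section~\ref{gcsec} we prove the inequality, and then determine when it is an
equality. Section~\ref{rmksec} contains two closing comments.

\section{Basic definitions}\label{defsec}

\subsection{Partitions and cores}

We write $\bbn=\{1,2,\dots\}$, and fix $s,t\in\bbn$, not necessarily coprime.
We regard a partition $\la=(\la_1,\la_2,\dots)$ as ending in infinitely many
zeroes, and write $\cor_s\la$ and $\wt_s\la$ for its $s$-core and $s$-weight.
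For $X\subseteq\bbz$ and $h\in\bbz$ we put $X+h=\{x+h\mid x\in X\}$.

\subsection{Beta-sets and the abacus}

A \emph{bead set} is a set $X\subseteq\bbz$ which contains all sufficiently
small integers and no sufficiently large ones. We call its elements
\emph{beads}, and the remaining integers \emph{gaps}. Translates of bead sets
are bead sets, as is the intersection of two bead sets, and any two bead sets
differ in finitely many places. The \emph{beta-set} of a partition $\la$ is the
bead set
\[
B^\la=\{\la_i-i\mid i\in\bbn\}.
\]
An \emph{$s$-slide} moves a bead $x$ to a gap $x-s$. The classical fact we
quote \cite[\S2.7]{jk} is that, for any $s$, the beta-sets of the partitions
obtained by removing one rim $s$-hook from $\la$ are exactly the sets obtained
from $B^\la$ by one $s$-slide.

The congruence classes modulo $t$ are called \emph{runners}. Given a bead set
$X$, choose $m$ so that $X$ contains every integer less than $m$. Form a bead
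set $\ol X$ as follows: on each runner, if there are $k$ beads in positions
$\geqslant m$, move them to the $k$ smallest positions $\geqslant m$ on that
runner. A $t$-slide preserves each of the numbers $k$ and decreases the sum of
the beads $\geqslant m$, so performing $t$-slides on $X$ for as long as possible
always ends at $\ol X$. In particular $\ol X$ does not depend on $m$. Since
translation takes $t$-slides to $t$-slides, we have
\begin{equation}\label{basic}
\ol{B^\la}=B^{\cor_t\la}\qquad\text{and}\qquad\ol{X+h}=\ol X+h.
\end{equation}

The following expression for the weight is also classical; we include its
proof for completeness.

\begin{lemma}\label{weight}
If $\la$ is a partition with beta-set $B$, then
\[
\wt_s\la=\sum_{h\in s\bbn}|B\sm(B+h)|.
\]
\end{lemma}

\begin{proof}
The sum counts the finitely many pairs consisting of a bead and a smaller gap in
the same class modulo $s$. An $s$-slide interchanges a bead and a gap which are
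neighbours in their class, and changes the relative order of no other bead and
gap in that class; so it lowers the count by exactly $1$. When no $s$-slide is
possible the count is $0$. Hence the count is the number of slides leading
from $B$ to $B^{\cor_s\la}$.
\end{proof}

\section{Generalised cores}\label{gcsec}

\subsection{Fayers's inequality}

We first record the effect on $\ol X$ of adding beads to $X$.

\begin{lemma}\label{add}
Let $A\subseteq X$ be bead sets. On a runner containing $p$ elements of
$X\sm A$, the set $\ol X$ is obtained from $\ol A$ by filling the $p$ smallest
gaps. In particular,
\[
\ol A\subseteq\ol X\qquad\text{and}\qquad|\ol X\sm\ol A|=|X\sm A|.
\]
\end{lemma}

\begin{proof}
Use the same $m$ for $A$ and $X$. If $\ol A$ occupies the first $k$ positions
$\geqslant m$ on the runner, then $\ol X$ occupies the first $k+p$.
\end{proof}

The main theorem follows at once.

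\begin{thm}[Fayers]\label{ineq}
For all $s,t\in\bbn$ and every partition $\la$,
\[
\wt_s(\cor_t\la)\leqslant\wt_s\la.
\]
\end{thm}

\begin{proof}
Let $B=B^\la$, take $h\in\bbn$, and put $A=B\cap(B+h)$. Lemma~\ref{add} applied
to $A\subseteq B+h$ gives $\ol A\subseteq\ol{B+h}=\ol B+h$. Using this, and
then Lemma~\ref{add} applied to $A\subseteq B$, we get
\begin{equation}\label{key}
|\ol B\sm(\ol B+h)|\ \leqslant\ |\ol B\sm\ol A|\ =\ |B\sm A|\ =\ |B\sm(B+h)|.
\end{equation}
By \eqref{basic}, $\ol B$ is the beta-set of $\cor_t\la$. Now sum over
$h\in s\bbn$ and apply Lemma~\ref{weight}.
\end{proof}

Olsson's theorem is the case $\wt_s\la=0$.

\begin{eg}
Let $\la=(4,3,1)$, $s=2$ and $t=3$. For $h=2$ the sets in the proof are
\begin{align*}
B&=\{3,1,-2,-4,-5,\dots\},&\ol B&=\{1,-2,-3,-4,\dots\},\\
A&=\{3,-2,-4,-5,\dots\},&\ol A&=\{-2,-3,-4,\dots\},
\end{align*}
and both ends of \eqref{key} equal $1$. For $h=4$ and $h=6$ the inequality reads
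$0\leqslant2$ and $0\leqslant1$, and for larger even $h$ both ends vanish.
So $\wt_2\la=4$, while $\cor_3\la=(2)$ has $2$-weight $1$.
\end{eg}

\subsection{The case of equality}

Fayers calls $\la$ an \emph{$[s{:}t]$-core} when equality holds in
Theorem~\ref{ineq}. To identify these partitions we read the proof above one
runner at a time. With $B=B^\la$ as before, for $h\in\bbn$ and a runner $R$
let
\[
p_{h,R}=\bigl|R\cap\bigl(B\sm(B+h)\bigr)\bigr|,\qquad
q_{h,R}=\bigl|R\cap\bigl((B+h)\sm B\bigr)\bigr|.
\]

\begin{propn}\label{defect}
For every partition $\la$,
\[
\wt_s\la-\wt_s(\cor_t\la)
=\sum_{h\in s\bbn}\ \sum_{R\in\bbz/t\bbz}\min\{p_{h,R},q_{h,R}\}.
\]
\end{propn}

\begin{proof}
Fix $h$ and $R$, omit them from the subscripts, and let $A=B\cap(B+h)$. By
Lemma~\ref{add} and \eqref{basic}, on $R$ the sets $\ol B$ and $\ol B+h$ are
obtained from $\ol A$ by filling the first $p$ and the first $q$ gaps
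respectively. So $\ol B\sm(\ol B+h)$ has $p-\min\{p,q\}$ elements on $R$,
whereas $B\sm(B+h)$ has $p$. Sum over $R$ and $h$, and apply
Lemma~\ref{weight}.
\end{proof}

From this we recover the criterion and the symmetry found in \cite[\S4.1]{f}.

\begin{cory}[Fayers]\label{criterion}
A partition with beta-set $B$ fails to be an $[s{:}t]$-core precisely when there
are integers $d,e,f$ with
\begin{equation}\label{triple}
s\mid d-e,\qquad t\mid d-f,\qquad d,\ e+f-d\in B,\qquad e,f\notin B.
\end{equation}
Consequently the $[s{:}t]$-cores are the same as the $[t{:}s]$-cores.
\end{cory}

\begin{proof}
By Proposition~\ref{defect}, the inequality is strict if and only if for some
$h\in s\bbn$ there are $d\in B\sm(B+h)$ and $f\in(B+h)\sm B$ on a common runner.
Writing $e=d-h$, this says exactly that \eqref{triple} has a solution with
$d>e$. Every solution has $d\neq e$, and if $d<e$ then $(e+f-d,f,e)$ is a
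solution whose first entry exceeds its second. This proves the criterion.
Exchanging $e$ with $f$ shows that it is symmetric in $s$ and $t$.
\end{proof}

\section{Final remarks}\label{rmksec}

\subsection{Hook lengths}

The number $|B^\la\sm(B^\la+h)|$ is the number of rim $h$-hooks of $\la$, that is,
the multiplicity of $h$ as a hook length. So \eqref{key} is the multiset
inclusion of Bessenrodt, Gramain and Olsson; what we contribute is its proof.
Their longer argument yields more, since it describes the hook lengths left
over in terms of the $t$-quotient. The count in Proposition~\ref{defect} is
closely related to their counts of hooks between two runners.

\subsection{Removing one hook at a time}

Removing a single rim $t$-hook can increase the $s$-weight. For instance,
$(3,2,1)$ has $2$-weight $0$, and removing a rim $3$-hook from it can give $(3)$,
which has $2$-weight $1$. This is why an inductive proof has to group the hooks
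with some care. The proof of Theorem~\ref{ineq} avoids the issue, because it
never looks at a partition intermediate between $\la$ and $\cor_t\la$.

\end{document}
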